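# A short proof of the Milnor sphere fibration theorem for $C^\ell$ maps with non-isolated critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisneros-Molina, Menegon, Seade and Snoussi proved that a $d_h$-regular $C^\ell$ map with the transversality property defines a fibration on the sphere. We give a short proof from first principles, valid for all $1\le\ell\le\infty$. An explicit function on the sphere turns the two hypotheses into a single condition, and a flow argument then produces the trivialization. The only tools are the implicit function theorem, partitions of unity and flows of smooth vector fields.

## 1. The theorem

"Smooth" means $C^\infty$. Manifolds are Hausdorff and second countable, have no boundary, and may be empty.

Fix $1\le \ell\le\infty$ and $n\ge k\ge 2$. Let $B\subset\mathbb R^n$ be a closed ball centred at $0$, with boundary sphere $S$. Let $f$ be a $C^\ell$ map from a neighbourhood of $B$ to $\mathbb R^k$ with $f(0)=0$. Its *discriminant* $\Delta$ is the image of the set of its critical points in $B$.

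Let $h$ be a homeomorphism from a ball centred at $0\in\mathbb R^k$ onto a neighbourhood of $f(B)$. Assume that $h(0)=0$ and that $h^{-1}$ is a $C^\ell$ submersion outside the origin. Given a closed set $A\subset\mathbb S^{k-1}$, put

$$
g=h^{-1}\circ f,\qquad C=\{0\}\cup\{s\theta : s>0,\ \theta\in A\},\qquad M=S\setminus g^{-1}(C).
$$

**Theorem.** *Assume the following.*

- **(L)** *Linearization:* $h^{-1}(\Delta)\subset C$.
- **(T)** *Transversality property: there is $\delta_0>0$ such that $f^{-1}(y)$ is transverse to $S$ whenever $|y|<\delta_0$ and $y\notin\Delta$.*
- **(D)** *$d_h$-regularity on $S$: for every $\theta\in\mathbb S^{k-1}\setminus A$, the set $E_\theta=g^{-1}(\mathbb R_{>0}\,\theta)$, which is a manifold near $S$ by (L), is transverse to $S$.*

*Then*

$$
\phi=\frac{g}{|g|}\colon M\longrightarrow \mathbb S^{k-1}\setminus A
$$

*is $C^\ell$-trivial over every open set $U\subset\mathbb S^{k-1}\setminus A$ diffeomorphic to $\mathbb R^{k-1}$. In particular, $\phi$ is a $C^\ell$ locally trivial fibration over its image, and this image is a union of components of $\mathbb S^{k-1}\setminus A$.*

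This contains the main fibration theorem of Cisneros-Molina, Menegon, Seade and Snoussi [CMSS, Theorem 5.2]. There $h^{-1}(\Delta)$ is a union of segments issuing from $0$, and $A=\mathcal A_h$ is their closed set of directions. Condition (D) is assumed there on $S$ and on all smaller concentric spheres.

The domain of $\phi$ is written in [CMSS] as $S\setminus f^{-1}(\Delta)$, and in their setting this is our $M$. Indeed, (L) gives $M\subset S\setminus f^{-1}(\Delta)$. The reverse inclusion says that $\phi$ sends $S\setminus f^{-1}(\Delta)$ into $\mathbb S^{k-1}\setminus A$, which their statement presupposes.

Taking $h=\mathrm{id}$ gives the theorem for linear discriminants [CMSS, Theorem 3.9], including its smoothness assertion for analytic $f$ (take $\ell=\infty$). Taking $A=\emptyset$ gives the theorem for an isolated critical value [CMSS, Theorem 5.4]. The equivalence of the sphere and tube fibrations for analytic maps is a separate statement ([CMSS, Corollary 5.3], [CM1]) and is not treated here.

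### Previous proofs

Milnor proved the theorem for holomorphic functions [Mi, Theorem 4.8]. Cisneros-Molina, Seade and Snoussi [CSS] introduced $d$-regularity for real analytic maps with an isolated critical value, and obtained the sphere fibration by inflating a Milnor tube. Related open book theorems are in [ACT]. Araújo dos Santos, Ribeiro and Tibăr treated analytic germs with radial discriminant [ART, Theorem 3.5]. The version for $C^\ell$ maps and homeomorphisms $h$ is due to [CMSS]. The recent paper [CM2] uses its analytic case as a quoted result.

The simplest proofs I know that allow a non-isolated critical value are those of [ART] and [CMSS]. The obstacle is that $\phi$ need not be proper. Both proofs cut $M$ into $\{|g|\le\delta\}$ and $\{|g|\ge\delta\}$, show that each piece is a fibre bundle, and glue. In [CMSS] this requires:

1. Ehresmann's theorem on the first piece.
2. A lemma that a composite of fibre bundles is a fibre bundle. It is proved in an appendix from Wolf's characterization of bundles by complete connections [W]. The existence of such connections is itself delicate; see del Hoyo [dH].
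3. Ehresmann's theorem for manifolds with boundary on the second piece.
4. A differentiable gluing of the two bundles along their common boundary.

### What is new

The proof below needs none of these four steps, and it quotes no fibration theorem. It rests on two observations.

First, set

$$
\rho=\max\left(0,\ \frac1{|g|}-\frac1\delta\right)^{2}
$$

for a small $\delta>0$. Then (T) and (D) become the single condition that $d\phi$ is onto when restricted to $\ker d\rho$. Since $\rho\to\infty$ as $g\to0$, the same function compensates for the lack of properness. So nothing has to be cut or glued.

Second, one can avoid lifting vector fields exactly. An exact lift built from $d\phi$ is in general only $C^{\ell-1}$, and for $\ell=1$ it need not have a flow. We treat one coordinate at a time and impose only strict inequalities on the derivatives of the non-smooth functions. Every vector field we integrate is then smooth, and no derivative is lost.

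Controlling trajectories by a proper function is a classical idea. Milnor bounds the derivative of $\log|f|$ along them [Mi, §4], and tangency to the levels of a control function underlies the Thom–Mather isotopy lemmas and $\rho$-regularity [ACT, ART]. For smooth data, the lemma below is a standard form of this idea. The contribution here is the choice of $\rho$, together with a direct proof of the lemma in class $C^\ell$.

## 2. A triviality criterion

**Lemma.** *Let $X$ be a smooth manifold, $p\colon X\to\mathbb R^m$ a $C^\ell$ map, and $\rho\colon X\to[0,\infty)$ a $C^1$ function. Suppose that*

- **(a)** *the function $\rho+|p|^2$ is proper;*
- **(b)** *$dp_x(\ker d\rho_x)=\mathbb R^m$ for every $x\in X$.*

*Then there are a smooth manifold $F$ and a $C^\ell$ diffeomorphism $X\cong\mathbb R^m\times F$ under which $p$ is the first projection.*

*Proof.* We use induction on $m$. For $m=0$, take $F=X$. For $m\ge1$, write $p=(t,q)$, where $t$ is real-valued and $q$ takes values in $\mathbb R^{m-1}$. By (b), at every point

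$$
dq(\ker d\rho\cap\ker dt)=\mathbb R^{m-1}. \tag{1}
$$

Hence the pair $(q,\ \rho+t^2)$ satisfies (b). It also satisfies (a), with the same proper function $\rho+t^2+|q|^2$. A $C^\ell$ diffeomorphism affects neither the hypotheses nor the conclusion of the lemma. So by induction we may assume that $X=\mathbb R^{m-1}\times Y$, with $Y$ smooth and $q$ the first projection.

*The vector field.* There is a smooth vector field $v$ on $X$ with

$$
dq(v)=0,\qquad 1<dt(v)<3,\qquad |d\rho(v)|<1. \tag{2}
$$

Indeed, at any given point, (b) provides a vector on which $dq,\ dt,\ d\rho$ take the values $0,\ 2,\ 0$. Extend it to a constant field in a product chart. This field satisfies (2) near the point, because $dt$ and $d\rho$ are continuous. The conditions (2) are convex, so a smooth partition of unity combines these local fields into $v$.

*Its flow.* Along a trajectory of $v$, the map $q$ is constant, and $t$ and $\rho$ have bounded derivatives. By (a), the trajectory stays in a compact set during any bounded time interval. Thus the smooth flow $\Phi_s$ of $v$ is defined for all $s\in\mathbb R$.

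Since $dt(v)>1$, for each $(a,x)\in\mathbb R\times X$ the equation $t(\Phi_s(x))=a$ has exactly one solution $s=s(a,x)$. This solution is $C^\ell$ by the implicit function theorem. Put

$$
T(a,x)=\Phi_{s(a,x)}(x).
$$

This is the point of the trajectory through $x$ at which $t=a$. Let $Z=t^{-1}(0)$, a closed $C^\ell$ hypersurface of $X$. Then

$$
T\colon\mathbb R\times Z\to X
$$

is a $C^\ell$ diffeomorphism, with inverse $x\mapsto\bigl(t(x),T(0,x)\bigr)$. It satisfies

$$
p\bigl(T(a,z)\bigr)=\bigl(a,q(z)\bigr). \tag{3}
$$

*The remaining coordinates.* The flow also gives $Z$ a smooth structure compatible with its $C^\ell$ structure. As local parametrizations, take the restrictions of $T(0,\cdot)$ to small smooth discs of codimension one transverse to $v$. These are $C^\ell$ diffeomorphisms onto open subsets of $Z$. A transition map follows the smooth flow from one such disc to another, so it is smooth by the implicit function theorem.

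The pair $(q|_Z,\ \rho|_Z)$ satisfies (a) because $Z$ is closed, and it satisfies (b) by (1). By induction, there is a $C^\ell$ diffeomorphism $Z\cong\mathbb R^{m-1}\times F$ under which $q|_Z$ is the first projection. Together with (3), this proves the lemma. ∎

## 3. Proof of the theorem

Choose a diffeomorphism $\psi\colon U\to\mathbb R^{k-1}$, and choose $\delta>0$ such that $|h(y)|<\delta_0$ whenever $|y|<\delta$. The set $X=\phi^{-1}(U)$ is open in $S$, so it is a smooth manifold. On $X$ define

$$
p=\psi\circ\phi,\qquad r=|g|,\qquad \rho=\max\left(0,\ \frac1r-\frac1\delta\right)^2 .
$$

Since $g\neq0$ on $X$, the maps $p$ and $r$ are $C^\ell$, and $\rho$ is $C^1$. We check the two conditions of the lemma.

**(a)** Let $c>0$, and let $K\subset U$ be the compact set where $|\psi|\le c$. The subset of $X$ where $\rho\le c^2$ and $|p|\le c$ is

$$
\left\{x\in S:\ |g(x)|\ge \frac1{c+1/\delta},\quad \frac{g(x)}{|g(x)|}\in K\right\}.
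$$

It is closed in $S$, hence compact. It contains $\{\rho+|p|^2\le c^2\}$ as a closed subset, so $\rho+|p|^2$ is proper.

**(b)** Let $x\in X$. Since $g(x)\notin C$, we have $f(x)\ne0$ and, by (L), $f(x)\notin\Delta$. So $g$ and $g/|g|$ are submersions on a neighbourhood of $x$ in $\mathbb R^n$. If a submersion $G$ has its fibre through $x$ transverse to $S$, then $G|_S$ is a submersion at $x$, because $T_xS+\ker dG_x=\mathbb R^n$. We apply this in two cases.

- Suppose $r(x)\ge\delta$. Then $d\rho_x=0$. The fibre of $g/|g|$ through $x$ is $E_{\phi(x)}$, so $d\phi_x$ is onto by (D).
- Suppose $r(x)<\delta$. Then $\ker d\rho_x=\ker dr_x$ and $|f(x)|<\delta_0$. Since $f$ and $g$ have the same fibres, (T) shows that $g|_S$ is a submersion at $x$. In polar coordinates, this says that $(\phi,r)$ is a submersion at $x$. So $d\phi_x$ is onto when restricted to $\ker dr_x$.

In both cases $dp_x(\ker d\rho_x)=\mathbb R^{k-1}$.

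The lemma now gives a $C^\ell$ diffeomorphism $\phi^{-1}(U)\cong U\times F$ under which $\phi$ is the first projection. Such sets $U$ cover the open set $\mathbb S^{k-1}\setminus A$, so $\phi$ is locally trivial. Over each $U$ the fibres are all empty or all non-empty, so the image of $\phi$ is open and closed in $\mathbb S^{k-1}\setminus A$. ∎

## 4. Remarks

1. For $k=2$ the induction disappears. The map $q$ is absent, and the trivialization is the map $T\colon\mathbb R\times Z\to X$ obtained from one vector field.

2. Condition (D), imposed on the single sphere $S$, is also necessary. A $C^\ell$ locally trivial fibration is a submersion, and $d\phi_x$ is onto exactly when $E_{\phi(x)}$ is transverse to $S$ at $x$. So under (L) and (T), the map $\phi$ is a $C^\ell$ locally trivial fibration over its image if and only if (D) holds.

3. The case $\rho=0$ of the lemma is Ehresmann's theorem for proper $C^\ell$ submersions. The earlier proofs take that theorem as an input. Here the non-proper case costs only the last inequality in (2) and the replacement of $t^2$ by $\rho+t^2$.
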